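\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}

\title[Stack-Sorting Preimages via Walks in Cones]{Enumeration of Stack-Sorting Preimages via Walks in Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $s$ be West's stack-sorting map. Defant finished the enumeration of $s^{-1}(\Av(B))$ for every $B\subseteq S_3$ other than $\{321\}$. We treat this last case. We give a functional equation and an integral formula for the generating function of $s^{-1}(\Av(321))=\Av(34251,35241,45231)$, and we prove that
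\[|s^{-1}(\Av_n(321))|\sim\kappa\,(6+2\sqrt5)^n\,n^{-1-\pi/\theta},\qquad \tan^2\theta=\tfrac54(1+\sqrt5).\]
It follows that this generating function is not D-finite. More generally, we find the asymptotics of $|s^{-1}(\Av_n(m\cdots21))|$ for every $m\geq 3$, using a bijection with walks in an orthant. We also prove a recursion for the growth rates of a larger family of preimage sets, and we enumerate $s^{-1}(\Av(132,3412))$, solving a problem of Defant.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $S_n$ be the set of permutations of $[n]=\{1,\ldots,n\}$, written as words. A permutation \emph{avoids} a pattern $\tau$ if none of its subsequences has the same relative order as $\tau$. For a set $B$ of patterns, $\Av(B)$ is the set of permutations avoiding every element of $B$, and $\Av_n(B)=\Av(B)\cap S_n$.

West's \emph{stack-sorting map} $s$ \cite{West} fixes the empty word and satisfies $s(LnR)=s(L)s(R)n$ when $n$ is the largest entry. We study the numbers
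\[f_n(B)=|s^{-1}(\Av_n(B))|.\]
Knuth \cite{Knuth} showed that $f_n(21)$ is the Catalan number $C_n$. Throughout, $C(x)=\sum_{n\geq0}C_nx^n=(1-\sqrt{1-4x})/(2x)$. Zeilberger \cite{Zeilberger} proved West's conjecture that $f_n(231)=\frac{2}{(n+1)(2n+1)}\binom{3n}{n}$. Further sets $B\subseteq S_3$ were handled by Bouvel and Guibert \cite{BG} and by Defant \cite{DefantClass}. Defant \cite{Defant} then used his Decomposition Lemma to settle all remaining cases but one (see also \cite{BonaTrees}). Every generating function obtained in these works is \emph{D-finite}, meaning that it satisfies a linear differential equation with polynomial coefficients.

The exception is $B=\{321\}$. Here the preimage is the permutation class $\Av(34251,35241,45231)$, and Defant \cite{DefantClass} proved that
\[8.4199\leq\lim_{n\to\infty}f_n(321)^{1/n}\leq11.6569.\]
Albert, Bean, Claesson, Nadeau, Pantone, and Ulfarsson \cite{CE} later found, by computer, a specification of this class that generates hundreds of terms. On that numerical evidence, they predicted that the growth rate is $6+2\sqrt5$ and that the generating function is not D-finite. We know of no earlier proof of either prediction. Finitely-based classes with non-D-finite generating functions were first shown to exist by Garrabrant and Pak \cite{GP}. Examples with short patterns are recent; see \cite{WZ} and its references.

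\subsection{Summary of Main Results}
For $k\geq2$, put $a_k(n)=f_n((k+1)k\cdots21)$. Section~\ref{Sec:Walks} shows that $a_k(n)$ counts certain closed walks in a $k$-dimensional orthant. In Section~\ref{Sec:321}, we take $k=2$, derive a functional equation, and solve it. The result expresses $\sum_nf_n(321)t^n$ as an integral involving the Riemann map of an explicit domain.

Our main theorem, proved in Section~\ref{Sec:Asym}, states that for every $k\geq2$,
\[a_k(n)\sim\kappa_k\,\mu_k^n\,n^{-\alpha_k},\qquad\text{where}\quad\mu_0=0\quad\text{and}\quad\mu_k=\Bigl(1+\sqrt{1+\mu_{k-1}}\Bigr)^2.\]
Here $\kappa_k>0$, and $\alpha_k$ is determined by the first Dirichlet eigenvalue of an explicit spherical simplex. We have $\mu_2=6+2\sqrt5$ and $\mu_3=19.246\ldots$. The exponent $\alpha_2=3.8318\ldots$ has a closed form and is irrational. This proves both predictions of \cite{CE}, and it shows that $\{321\}$ is the only subset of $S_3$ for which $\sum_nf_n(B)t^n$ is not D-finite.

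In Section~\ref{Sec:Growth}, we show that the recursion for $\mu_k$ is not special to decreasing patterns: it governs the growth rate whenever a new minimum is appended to patterns that already end in their minima. For instance, $f_n(3421)^{1/n}\to35/4+\sqrt{31}$. Section~\ref{Sec:3412} computes $\sum_nf_n(132,3412)t^n$, as requested at the end of \cite{Defant}.

\subsection{General Proof Strategy}
We view a preimage under $s$ as a labeled tree and build it in postorder. One coordinate of our walk counts the subtrees still waiting for a parent. The others record where the unused labels lie, as in the generating tree for permutations with no long monotone subsequence (see \cite{BM}). With the right grouping of vertices, the set of steps does not depend on the position, and the number of steps determines the size of the tree.

We then apply the local limit theorem of Denisov and Wachtel \cite{DW15,DW19} and the irrationality criterion of Bostan, Raschel, and Salvy \cite{BRS}. Sankar \cite{Sankar} earlier used quarter-plane walks in this way for a related problem, the enumeration of valid hook configurations of $312$-avoiding permutations. When $k\geq3$, our walks obey an additional constraint in the middle of each step, so the local limit theorem does not apply directly. We prove that this constraint affects only the constant factor.

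\section{From Trees to Walks}\label{Sec:Walks}

In a \emph{binary tree}, each vertex has one of four \emph{types}: no child, a left child only, a right child only, or two children. A labeling is \emph{decreasing} if each child has a smaller label than its parent. Associate to $\sigma=LnR$ the tree with root $n$ whose subtrees are the trees of $L$ and $R$. This is the standard bijection from $S_n$ to decreasing binary trees on $[n]$. Reading the tree in \emph{postorder} (left subtree, right subtree, root) gives $s(\sigma)$. Thus $f_n(B)$ counts decreasing binary trees on $[n]$ whose postorder words avoid $B$.

Fix $k\geq2$. Let $\N=\{0,1,2,\ldots\}$, let $e_1,\ldots,e_k$ be the standard basis of $\mathbb Z^k$, and let $e_{k+1}=0$. We write $\one$ for the all-ones vector and $|z|$ for the $\ell^1$-norm of $z$.

A \emph{letter} of \emph{color} $c\in[k]$ is a pair $(c,j)$ with $j\in\N$, where we require $j=0$ if $c=k$. For $c\geq2$, put $v(c,j)=-(j+1)e_c+je_{c+1}$. A \emph{lettered tree} is a nonempty binary tree with a letter at each vertex such that the color of each child is at least that of its parent. It is \emph{low} if it has no vertex of color $1$.

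\begin{definition}
A \emph{move} is either the symbol $N$ or a pair $(F,\tau)$, where $F$ is a finite, possibly empty, sequence of low trees and $\tau$ is one of the four types. The \emph{displacement} of $N$ is $\Delta(N)=e_2$. If $F$ consists of $i$ trees and the type $\tau$ has $d$ children, then
\[\Delta(F,\tau)=(i+1-d)e_1+\sum v(c,j),\]
where the sum is over the letters of $F$.

A move $\omega$ is \emph{legal} at $z\in\N^k$ if $z+\Delta(\omega)\in\N^k$ and, in the case $\omega=(F,\tau)$, we remain in $\N^k$ when we add the vectors $v(c,j)$ to $z$ one at a time, reading the trees of $F$ successively in postorder. A \emph{legal walk} is a sequence of moves, each legal at the point where it is made.
\end{definition}

\begin{theorem}\label{Thm:Walks}
For $n\geq1$, there are exactly $a_k(n)$ legal walks from $0$ to $0$ with $n-1$ moves.
\end{theorem}

\begin{proof}
The \emph{rank} of an entry of a permutation is the length of the longest decreasing subsequence ending at that entry. Label a binary tree so that its postorder word is $\pi\in S_n$. We claim that the labeling is decreasing if and only if each child has rank at least that of its parent. A child precedes its parent, so a child that is larger than its parent has smaller rank. Conversely, suppose the labeling is decreasing, and consider a decreasing subsequence ending at $w$. The descendants of $w$ are smaller than $w$ and occupy the positions immediately before $w$. The other terms of the subsequence therefore precede all of them, and $w$ can be replaced by any of its children. This proves the claim.

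Next, read $\pi$ from left to right. At each moment, the \emph{level} of an unread value is the rank it would have if it were read next. Let $g_c$ be the number of unread values of level $c$. Initially $g_1=n$ and the other $g_c$ are $0$. If the next entry is the $(j+1)^\text{th}$-smallest unread value of level $c$, record the pair $(c,j)$. The $j$ smaller values of level $c$ then move to level $c+1$, and no other level changes. Thus $g_c$ drops by $j+1$, and $g_{c+1}$ rises by $j$. The permutation avoids $(k+1)k\cdots1$ exactly when no value reaches level $k+1$, that is, when all recorded pairs are letters.

The recorded sequence determines $\pi$. A sequence of $n$ letters arises in this way if and only if the update rule keeps $g_1,\ldots,g_k$ nonnegative. Each letter lowers $g_1+\cdots+g_k$ by $1$, and $g_1$ never increases, so this is equivalent to the condition
\begin{equation}\label{Eq:Star}
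(g_2,\ldots,g_k)\text{ starts at $0$, stays nonnegative, and ends at $0$.}
\end{equation}
Hence $a_k(n)$ counts lettered trees with $n$ vertices whose letters, read in postorder, satisfy \eqref{Eq:Star}.

In such a tree, the first letter has color $1$. So the root has color $1$, and being last, it has the letter $(1,0)$. Let $w_1,\ldots,w_p$ be the vertices of color $1$ in postorder, and say that $w_i$ has letter $(1,j_i)$ and type $\tau_i$. The postorder reading has the form $w_1F_1w_2\cdots F_{p-1}w_p$, where each $F_i$ is a sequence of maximal low subtrees. Associate to the tree the sequence of moves
\begin{equation}\label{Eq:Word}
N^{j_1}\,(F_1,\tau_2)\,N^{j_2}\,(F_2,\tau_3)\cdots N^{j_{p-1}}\,(F_{p-1},\tau_p).
\end{equation}
Since $g_1$ falls from $n$ to $0$, we have $\sum_{i=1}^p(j_i+1)=n$. Thus \eqref{Eq:Word} has $n-1$ moves.

To rebuild the tree, start with a pile containing only the leaf $w_1$. For each $i$, put the trees of $F_i$ on the pile. Then remove the top $0$, $1$, or $2$ trees, attach them to $w_{i+1}$ as $\tau_{i+1}$ prescribes, and put the result on the pile. The first coordinate of the walk is the size of the pile minus $1$. The construction succeeds and ends with a single tree exactly when this coordinate stays nonnegative and ends at $0$. The conditions on the other coordinates in a legal walk from $0$ to $0$ are precisely \eqref{Eq:Star}. Finally, such a walk cannot end with $N$, so it has a unique expression of the form \eqref{Eq:Word}. We therefore have a bijection.
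\end{proof}

We will need three simple properties of the moves. Define the \emph{size} of $\omega$ to be $\|\omega\|=1+k|\Delta(\omega)|$.

\begin{lemma}\label{Lem:Moves}
\begin{enumerate}
\item[(a)] A move $\omega$ is legal at every point whose coordinates are all at least $\|\omega\|$.
\item[(b)] The vectors $0,-e_1,\ldots,-e_k$ are displacements of moves.
\item[(c)] For every $z\in\N^k$, there are legal walks from $0$ to $z$ and from $z$ to $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The linear form $\sum_{c\geq2}(k+1-c)z_c$ is at most $-(j+1)$ at each vector $v(c,j)$. Therefore the letters of a move $\omega=(F,\tau)$ satisfy $\sum(j+1)\leq k|\Delta(\omega)|$, which gives (a). The move $N$ and the moves in which $F$ has at most one vertex realize the displacements $0$, $e_1$, $e_2$, all $-e_c$, and $e_{c+1}-2e_c$ for $2\leq c<k$. These moves are legal whenever they end in $\N^k$. This gives (b) and (c).
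\end{proof}

\section{Enumerating $s^{-1}(\Av(321))$}\label{Sec:321}

Let $A(t)=\sum_{n\geq1}f_n(321)t^n=t+2t^2+6t^3+24t^4+117t^5+\cdots$. For $0<t<1/12$ and $\eta\in\mathbb R$, consider the equation
\begin{equation}\label{Eq:Curve}
\frac1{2\xi(1-2\xi)}+\frac{2\xi}{\xi^2+\eta^2}=\frac1t.
\end{equation}
The left side is less than $12$ at $\xi=2/5$ and tends to infinity as $\xi\uparrow1/2$. It increases in between, because the $\xi$-derivatives of its two terms exceed $46$ and $-13$, respectively. So \eqref{Eq:Curve} has a unique solution $\xi_t(\eta)\in(2/5,1/2)$, which is an even, continuous function of $\eta$. Let $\Psi_t$ be the conformal bijection from the right half-plane to $\{\xi+i\eta:\xi>\xi_t(\eta)\}$ with $\Psi_t(1)=1$ and $\Psi_t'(1)>0$.

\begin{theorem}\label{Thm:321}
We have $A(t)=tR(1,0)$, where $R(u,y)\in\mathbb Z[[y]][u][[t]]$ is the unique solution of
\begin{equation}\label{Eq:Func}
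R(u,y)=1+t\,\frac{R(u,y)-R(u,0)}{y}+t\,\frac{u^2R(u,y)-C(y)^2R(C(y),y)}{u-C(y)}.
\end{equation}
For $0<t<1/12$,
\[A(t)=\frac8\pi\int_0^\infty\frac{\xi^2(1-2\xi)\,\eta}{(\xi^2+\eta^2)^2}\,\frac{\lambda\,d\lambda}{1+\lambda^2},\qquad\text{where }\xi+i\eta=\Psi_t(i\lambda).\]
\end{theorem}

The second half of the proof follows the boundary value method of \cite{FIM}.

\begin{proof}
When $k=2$, every vertex of a low tree has the letter $(2,0)$. So a move is legal exactly when it ends in $\N^2$. Let the coefficient of $t^nx^iy^j$ in $Q(x,y)$ be the number of legal walks with $n$ moves from $(i,j)$ to $(0,0)$. By Theorem~\ref{Thm:Walks}, $A(t)=tQ(0,0)$. With $T=C(y)-1$, we have
\begin{equation}\label{Eq:Steps}
\sum_\omega x^{-\Delta_1(\omega)}y^{-\Delta_2(\omega)}=\frac1y+(1+x)^2\sum_{i\geq0}\frac{T^i}{x^{i+1}}.
\end{equation}
Removing the first move shows that $(Q-1)/t$ is obtained by multiplying $Q$ by \eqref{Eq:Steps} and discarding all terms with a negative exponent. For a polynomial $P$, the part of $P(x)\sum_iT^ix^{-i-1}$ with nonnegative powers of $x$ is $(P(x)-P(T))/(x-T)$. This gives \eqref{Eq:Func} for $R(u,y)=Q(u-1,y)$. Uniqueness follows by induction on the power of $t$.

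Now fix $0<t<1/12$. The series \eqref{Eq:Steps} equals $12$ at $(x,y)=(3,1/4)$, so $[t^n]Q(3,1/4)\leq12^n$. Hence $R$ converges, and \eqref{Eq:Func} holds, for $|u-1|\leq3$ and $0<y\leq1/4$ with $u\neq C(y)$. In particular,
\[\Phi(w)=tw^{-2}R(1/w,0)\]
is holomorphic for $\operatorname{Re}w>2/5$, tends to $0$ as $w\to\infty$, and satisfies $\Phi(1)=A(t)$.

Take $w=\xi+i\eta$ with $\xi=\xi_t(\eta)$, and put $u=1/w$ and $y=2\xi(1-2\xi)$. Then $C(y)=1/(2\xi)$ and $u^2/(u-C(y))=2\xi/|w|^2$. By \eqref{Eq:Curve}, the terms containing $R(u,y)$ cancel from \eqref{Eq:Func}. Multiplying what remains by $yu^2$ gives
\[\Phi(w)=yu^2-ty\,\frac{2\xi}{|w|^2}\,C(y)^2R(C(y),y).\]
The last term is real, so
\begin{equation}\label{Eq:Im}
\operatorname{Im}\Phi(w)=y\operatorname{Im}(w^{-2})=-\frac{4\xi^2(1-2\xi)\eta}{(\xi^2+\eta^2)^2}.
\end{equation}

By Carath\'eodory's theorem, $\Psi_t$ extends to a homeomorphism between the closures of the two domains in the Riemann sphere. It commutes with conjugation and is increasing on the positive real axis, so it fixes $\infty$. Thus $G=\Phi\circ\Psi_t$ is holomorphic in the right half-plane, continuous on its closure, and zero at $\infty$. It also commutes with conjugation. Integrating $2\zeta G(\zeta)/(\zeta^2-1)$ around large half-disks yields
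\[A(t)=G(1)=-\frac2\pi\int_0^\infty\operatorname{Im}G(i\lambda)\,\frac{\lambda\,d\lambda}{1+\lambda^2}.\]
Substituting \eqref{Eq:Im} completes the proof.
\end{proof}

\section{Asymptotics of $s^{-1}(\Av((k+1)k\cdots21))$}\label{Sec:Asym}

Put $r_0=\mu_0=0$. For $c\geq1$, define
\[r_c=1+\sqrt{1+r_{c-1}^2},\qquad\mu_c=r_c^2,\qquad\beta_c=r_c^2(r_c-1)\prod_{i=1}^c\Bigl(1-\frac1{r_i}\Bigr).\]
Consider the cone
\[K_k=\bigl\{w\in\mathbb R^k:0<\sqrt{\beta_1}\,w_1<\sqrt{\beta_2}\,w_2<\cdots<\sqrt{\beta_k}\,w_k\bigr\}.\]
Let $\lambda_k$ be the smallest Dirichlet eigenvalue of the spherical Laplacian on $K_k\cap\mathbb S^{k-1}$, and let $\alpha_k=1+\sqrt{\lambda_k+(k/2-1)^2}$.

\begin{theorem}\label{Thm:Main}
For each $k\geq2$, there is a constant $\kappa_k>0$ such that
\[|s^{-1}(\Av_n((k+1)k\cdots21))|\sim\kappa_k\,\mu_k^n\,n^{-\alpha_k}\qquad\text{as }n\to\infty.\]
\end{theorem}

We first deduce the results announced for the pattern $321$.

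\begin{corollary}\label{Cor:321}
Let $\theta=\arctan\bigl(\frac12\sqrt{5+5\sqrt5}\bigr)$. Then
\[|\Av_n(34251,35241,45231)|=|s^{-1}(\Av_n(321))|\sim\kappa_2\,(6+2\sqrt5)^n\,n^{-1-\pi/\theta},\]
and $A(t)$ is not D-finite.
\end{corollary}

\begin{proof}
We have $r_1=2$, $r_2=1+\sqrt5$, $\beta_1=2$, and $\beta_2=\frac52(1+\sqrt5)$. So $K_2$ is a wedge of angle $\arctan\sqrt{\beta_2/\beta_1}=\theta$, and $\lambda_2=(\pi/\theta)^2$. This gives the asymptotic formula.

If $\zeta=e^{2i\theta}$ were a root of unity, then every algebraic conjugate of $\tan^2\theta=-\bigl(\frac{\zeta-1}{\zeta+1}\bigr)^2$ would be nonnegative. But $\frac54(1-\sqrt5)<0$, so $\pi/\theta$ is irrational. By \cite[Theorem 3]{BRS}, an integer sequence asymptotic to $\kappa\mu^nn^{-\alpha}$, with $\kappa>0$ and $\alpha$ irrational, does not have a D-finite generating function.
\end{proof}

To prove the theorem, we make the moves random.

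\begin{lemma}\label{Lem:Tilt}
There is a point $y^*\in(0,\infty)^k$ such that $\mathbb P(\omega)=\mu_k^{-1}\prod_c(y_c^*)^{\Delta_c(\omega)}$ is a probability distribution on the moves. Under this distribution, $\Delta$ has mean zero, and $\mathbb E\,e^{\varepsilon|\Delta|}<\infty$ for some $\varepsilon>0$. There is a linear map that sends $\Delta$ to a vector with identity covariance and sends $(0,\infty)^k$ onto $K_k$.
\end{lemma}

\begin{proof}
Set $U_{k+1}=U_{k+1}^*=1$, and define $U_1^*,\ldots,U_k^*$ by $U_c^*/U_{c+1}^*=r_c/(r_c-1)$. This ratio equals $2$ for $c=1$ and lies in $(1,2)$ for $c\geq2$. For $(U_1,\ldots,U_k)$ near $U^*$, put
\[y_1=\frac1{U_1-1},\qquad y_c=\sum_{i=c}^k\frac{U_i^2}{U_i-U_{i+1}}\quad(2\leq c\leq k+1).\]
Let $y^*$ be the value of $(y_1,\ldots,y_k)$ at $U^*$. We will evaluate $\Gamma=\sum_\omega\prod_cy_c^{\Delta_c(\omega)}$.

Give a letter $(c,j)$ with $c\geq2$ the weight $y_c^{-j-1}y_{c+1}^j$. The letters of color $c$ have total weight $1/(y_c-y_{c+1})=(U_c-U_{c+1})/U_c^2$. We claim that, for $c\geq 2$, the lettered trees with all colors at least $c$, together with the empty tree, have total weight $U_c$. This holds for $c=k+1$. In general, the vertices of color $c$ form a binary tree with some number $m\geq0$ of vertices, and each of its $m+1$ vacant slots holds a possibly empty tree with larger colors. With $\rho=U_c/U_{c+1}\in(1,2)$, induction shows that the total weight is $U_{c+1}C\bigl((\rho-1)/\rho^2\bigr)=U_{c+1}\rho=U_c$. Since $y_1(U_2-1)<1$, it follows that $\Gamma$ converges and
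\[\Gamma=y_2+\frac{y_1+2+y_1^{-1}}{1-y_1(U_2-1)}=\sum_{c=1}^k\frac{U_c^2}{U_c-U_{c+1}}.\]

Because $\mu_{c-1}=r_c^2-2r_c$, we have the identity
\[\frac{U_c^2}{U_c-U_{c+1}}=\mu_cU_{c+1}-\mu_{c-1}U_c+E_c,\qquad E_c=\frac{\bigl(r_cU_{c+1}-(r_c-1)U_c\bigr)^2}{U_c-U_{c+1}}.\]
Summing it gives
\[\Gamma=\mu_k+\sum_{c=1}^kE_c\qquad\text{and}\qquad y_c=\mu_k-\mu_{c-1}U_c+\sum_{i=c}^kE_i\quad(2\leq c\leq k).\]
Write $U_c=U_c^*e^{u_c}$, so that $u_{k+1}=0$. Then $E_c=U_1^*\beta_c(u_c-u_{c+1})^2+O(|u|^3)$. Therefore there are constants $d_1,\ldots,d_k>0$ such that
\[\log\frac{y_c}{y_c^*}=-d_cu_c+O(|u|^2),\qquad\Gamma=\mu_k+U_1^*\sum_{c=1}^k\beta_c(u_c-u_{c+1})^2+O(|u|^3).\]
In particular, $u\mapsto y$ is a local diffeomorphism. So $\Gamma$ is finite near $y^*$ and has a critical point at $y^*$ with value $\mu_k$. This proves the first two assertions.

Comparing second-order terms, we find that the variance of
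\[\sum_cu_cd_c\Delta_c=\sum_c(u_c-u_{c+1})(d_1\Delta_1+\cdots+d_c\Delta_c)\]
is a fixed positive multiple of $\sum_c\beta_c(u_c-u_{c+1})^2$. Hence the variables $W_c=\beta_c^{-1/2}(d_1\Delta_1+\cdots+d_c\Delta_c)$ are uncorrelated and have equal positive variances. A positive multiple of the map $\Delta\mapsto W$ has the required properties.
\end{proof}

Choose moves independently according to $\mathbb P$, and write $\alpha=\alpha_k$. For $x,y\in\N^k$, let $p_n(x,y)$ be the probability that the walk started at $x$ is in $\N^k$ at times $0,\ldots,n$ and is at $y$ at time $n$. Let $q_n(x,y)$ be the probability that, in addition, all $n$ moves are legal. Theorem~\ref{Thm:Walks} says that
\begin{equation}\label{Eq:aq}
a_k(n+1)=\mu_k^n\,q_n(0,0).
\end{equation}

We use the following result of Denisov and Wachtel \cite[Theorems 1 and 6]{DW15}, which holds for all convex cones by \cite{DW19}. Take a strongly aperiodic lattice walk in $\mathbb R^k$ whose steps have mean zero, identity covariance, and finite moments of all orders. Take an open convex cone $K\neq\mathbb R^k$ whose spherical section has first Dirichlet eigenvalue $\lambda$. Then the probability of going from $x$ to $y$ in $n$ steps inside $K$ is asymptotic to a positive constant times
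\[V(x)V'(y)\,n^{-1-\sqrt{\lambda+(k/2-1)^2}}.\]
The factor $V(x)$ is positive if the walk from $x$ can reach, inside $K$, arbitrarily distant points of a fixed ray of $K$. The same holds for $V'(y)$ and the reversed walk.

By Lemmas~\ref{Lem:Moves} and~\ref{Lem:Tilt}, this applies to our walk after a translation by $\one$ and a linear change of coordinates. Thus, for all $x,y\in\N^k$, the limit
\begin{equation}\label{Eq:DW}
H(x,y)=\lim_{n\to\infty}n^\alpha p_n(x,y)
\end{equation}
exists and is positive. For $k=2$ we have $q_n=p_n$, so Theorem~\ref{Thm:Main} is already proved in that case. For larger $k$, we show that illegal moves are rare except near the two ends of the walk. We will use the obvious inequality $p_n(x+z,y+z)\geq p_n(x,y)$ for $z\in\N^k$.

\begin{lemma}\label{Lem:Travel}
For each $\varepsilon>0$, there are a constant $b$ and integers $1\leq\ell(z)\leq b(1+|z|)$ such that $p_{\ell(z)}(0,z)$ and $p_{\ell(z)}(z,0)$ are both at least $b^{-1}e^{-\varepsilon|z|}$ for every $z\in\N^k$.
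\end{lemma}

\begin{proof}
By the ordinary local central limit theorem, the probability that $M^2$ moves have a prescribed total displacement $\pm Me_c$ is of order $M^{-k}$. Fix $M$ so large that all these probabilities exceed $e^{-\varepsilon M}$. Then fix $J$ so large that $p_{M^2}(J\one,J\one+Me_c)$ and $p_{M^2}(J\one+Me_c,J\one)$ exceed $e^{-\varepsilon M}$ for every $c$.

Write $z=Mz'+z''$ with $z'\in\N^k$ and $z''\in\{0,\ldots,M-1\}^k$. Travel from $0$ to $J\one$, then to $J\one+Mz'$ in $|z'|$ legs of $M^2$ moves each, and then to $z$. The middle legs have total probability at least $e^{-\varepsilon|z|}$. By Lemma~\ref{Lem:Moves}, the first and last legs can be taken to be translates of walks from a fixed finite list. The return trip visits the same points in the opposite order. We pad the walks in the finite list to a common positive length with moves of displacement $0$, so the two trips have the same length.
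\end{proof}

We have $p_{\ell(x)}(0,x)\,p_n(x,y)\,p_{\ell(y)}(y,0)\leq p_{n+\ell(x)+\ell(y)}(0,0)$. By \eqref{Eq:DW} and the lemma, for each $\varepsilon>0$ there is therefore a constant $b'$ such that
\begin{equation}\label{Eq:Uniform}
p_n(x,y)\leq b'e^{\varepsilon(|x|+|y|)}n^{-\alpha}\qquad\text{for all }n\geq1\text{ and }x,y\in\N^k.
\end{equation}
Since $\Delta$ has an exponential moment, \eqref{Eq:Uniform} lets us use dominated convergence, as $n\to\infty$ with $L$ fixed, in any sum whose terms are bounded by $n^\alpha p_L(x,x')\,p_{n-2L}(x',y')\,p_L(y',y)$.

An \emph{excursion} is a walk from $0$ to $0$ that is in $\N^k$ after each move, whether or not the moves are legal. Let $\partial_h$ be the set of points of $\N^k$ with some coordinate less than $h$.

\begin{lemma}\label{Lem:Boundary}
Fix an integer $h\geq1$. The probability that $n$ moves form an excursion that visits $\partial_h$ at some time in $[L,n-L]$ is $(\delta_L+o(1))n^{-\alpha}$ as $n\to\infty$, where $\delta_L\to0$ as $L\to\infty$.
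\end{lemma}

\begin{proof}
For a nonnegative function $G$ of $X=(x,y)\in\N^{2k}$, put
\[(\mathcal PG)(x,y)=\sum_{x',y'}p_1(x,x')\,G(x',y')\,p_1(y',y).\]
Dominated convergence gives $\mathcal PH=H$. Let $H_h(X)=H(X-h\one)$, interpreted as $0$ if $X-h\one\notin\N^{2k}$. This is the analogue of \eqref{Eq:DW} for walks that avoid $\partial_h$, so $H_h\leq H$.

Let $D_L=\mathcal P^L(H-H_h)$. Then $D_L(x,y)$ is the limit of $n^\alpha$ times the probability of going from $x$ to $y$ in $n$ moves inside $\N^k$ with a visit to $\partial_h$ during $[L,n-L]$. In particular, $\delta_L=D_L(0,0)$, and $D_L$ decreases with $L$. Its limit $D$ satisfies $\mathcal PD=D$ and $0\leq D\leq H-H_h$. We must show that $D=0$.

Suppose that $\gamma=\sup D/H$ is positive, and note that $\gamma\leq1$. If $G\geq0$ and $\mathcal PG=G$, then keeping one term of $\mathcal P^{\ell(j\one)}G$ and using Lemma~\ref{Lem:Travel} gives
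\begin{equation}\label{Eq:Harnack}
G(X+j\one)\leq b^2e^{2k\varepsilon j}G(X)\qquad(j\in\N).
\end{equation}
Choose $\varepsilon$ small and then $m$ large so that $\Lambda=b^2e^{2k\varepsilon mh}$ is less than $(1-\gamma/2)^{-m}$. Let $G=\gamma H-D$, choose $X$ with $G(X)\leq\gamma H(X)/(2\Lambda)$, and put $X_i=X+ih\one$. For $1\leq i\leq m$, inequality \eqref{Eq:Harnack} gives $G(X_i)\leq\frac\gamma2H(X)\leq\frac\gamma2H(X_i)$. Hence
\[H(X_i)-H(X_{i-1})\geq D(X_i)\geq\tfrac\gamma2H(X_i).\]
It follows that $H(X_m)\geq(1-\gamma/2)^{-m}H(X)>\Lambda H(X)$. This contradicts \eqref{Eq:Harnack} applied to $H$.
\end{proof}

\begin{lemma}\label{Lem:Large}
There are numbers $\nu_h$, tending to $0$ as $h\to\infty$, such that for every $n\geq1$, the probability that $n$ moves form an excursion containing an illegal move of size greater than $h$ is at most $\nu_hn^{-\alpha}$.
\end{lemma}

\begin{proof}
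Fix a move $\omega$ of size $m$ and displacement $\Delta$. By Lemma~\ref{Lem:Moves}(a), the excursions that use $\omega$ illegally have probability at most $\mathbb P(\omega)\Sigma$, where
\[\Sigma=\sum_{i=0}^{n-1}\sum_{z\in\partial_m}p_i(0,z)\,p_{n-1-i}(z+\Delta,0).\]
Replace the move from $z$ to $z+\Delta$ by a detour inside $z-m\one+\N^k$. The detour goes to $z-m\one$ in $\ell(m\one)$ moves and then to $z+\Delta$ in $\ell(m\one+\Delta)$ moves. By Lemma~\ref{Lem:Travel}, its length $\ell$ is $O(m)$, and the possible detours have total probability at least $b^{-2}e^{-3k\varepsilon m}$.

The new walk has $n-1+\ell$ moves, stays in $-m\one+\N^k$, and ends at $0$. Because $z-m\one\notin\N^k$, it first leaves $\N^k$ at a time in $(i,i+\ell]$. So each new walk arises from at most $\ell$ values of $i$. Consequently,
\[b^{-2}e^{-3k\varepsilon m}\,\Sigma\leq\ell\,p_{n-1+\ell}(m\one,m\one)\leq\ell\,b'e^{2k\varepsilon m}n^{-\alpha}\]
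by \eqref{Eq:Uniform}. We may thus take $\nu_h$ to be a constant multiple of $\sum_{\|\omega\|>h}\mathbb P(\omega)\|\omega\|e^{5k\varepsilon\|\omega\|}$. For small $\varepsilon$, this is the tail of a convergent series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Let $P_{n,L}$ be the probability that $n$ moves form an excursion in which one of the moves numbered $L+1,\ldots,n-L$ is illegal, and let $\eta_L=\limsup_nn^\alpha P_{n,L}$. An illegal move of size at most $h$ starts in $\partial_h$. So Lemmas~\ref{Lem:Boundary} and~\ref{Lem:Large} give $\limsup_L\eta_L\leq\nu_h$ for every $h$, and hence $\eta_L\to0$. We have
\[0\leq\sum_{x,y}q_L(0,x)\,p_{n-2L}(x,y)\,q_L(y,0)-q_n(0,0)\leq P_{n,L}.\]
After multiplication by $n^\alpha$, the sum converges as $n\to\infty$. The upper and lower limits of $n^\alpha q_n(0,0)$ therefore differ by at most $\eta_L$ for every $L$, so $n^\alpha q_n(0,0)$ has a finite limit.

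Suppose this limit is $0$. By Lemma~\ref{Lem:Moves}(c), $n^\alpha q_n(x,y)\to0$ for all $x$ and $y$. Since
\[P_{n,L}=p_n(0,0)-\sum_{x,y}p_L(0,x)\,q_{n-2L}(x,y)\,p_L(y,0),\]
dominated convergence gives $\eta_L=H(0,0)>0$ for every $L$, a contradiction. The limit is thus positive, and the theorem follows from \eqref{Eq:aq}.
\end{proof}

\section{Growth Rates for Other Patterns}\label{Sec:Growth}

For $\tau\in S_m$, let $\tau\ominus1=(\tau_1+1)\cdots(\tau_m+1)1$. Let $B\ominus1=\{\tau\ominus1:\tau\in B\}$, and write $\gr(B)=\lim_nf_n(B)^{1/n}$. The next theorem is a stack-sorting analogue of a theorem of B\'ona \cite{BonaSW} on Stanley--Wilf limits. The lower bound uses a staircase construction like those in \cite{APV}.

\begin{theorem}\label{Thm:Growth}
Let $B$ be a nonempty set of patterns of length at least $2$, each ending in $1$. Then $\gr(B)$ and $\gr(B\ominus1)$ exist, and
\[\gr(B\ominus1)=\Bigl(1+\sqrt{1+\gr(B)}\Bigr)^2.\]
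\end{theorem}

\begin{proof}
Because its patterns end in $1$, the class $\Av(B)$ is closed under direct sums (concatenations in which the second word lies entirely above the first). Joining two trees under a new root therefore shows that $f_{m+n+1}(B)\geq f_m(B)f_n(B)$. So $g=\gr(B)$ exists by Fekete's lemma. It is finite by the bound $f_n(B)\leq C_n|\Av_n(B)|$ and the Marcus--Tardos theorem \cite{MT}. The same holds for $g'=\gr(B\ominus1)$. For $m+r=n$, put
\[T(m,r)=f_m(B)\binom nr[x^r]C(x)^{m+1}=f_m(B)\,\frac{m+1}{n+1}\binom nr\binom{n+r}r.\]

Consider a decreasing tree whose postorder word is in $\Av_n(B\ominus1)$. Mark each entry that ends an occurrence of a pattern in $B$. A marked entry has no smaller entry to its right, so the marked entries increase. As in the first paragraph of the proof of Theorem~\ref{Thm:Walks}, any descendant of a marked entry can replace it in the occurrence, so descendants of marked entries are marked. The $m$ unmarked vertices thus form a tree whose postorder word avoids $B$. The whole tree is determined by this smaller tree with its relative order, the shapes attached in its $m+1$ vacant slots, and the set of marked labels. Hence
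\begin{equation}\label{Eq:Upper}
f_n(B\ominus1)\leq\sum_{r=0}^nT(n-r,r).
\end{equation}

For the lower bound, fix $m$ and $r$ with $m+r=n$. A \emph{block} is a tree counted by $f_m(B)$, whose vertices we call \emph{old}, with unlabeled trees attached in its vacant slots that contain $r$ \emph{new} vertices in total. Choose $M$ blocks. Join them using vertices $w_1,\ldots,w_M$, where $w_i$ has block $i$ as its right subtree and, if $i>1$, has $w_{i-1}$ as its left child. Assign labels in increasing order as follows. First label the new vertices of block $1$. Then, for $i=1,\ldots,M$, label the old vertices of block $i$ and the new vertices of block $i+1$ (if $i<M$), interleaved in any way, and after them label $w_i$. The old vertices of each block keep their relative order, and the new vertices are labeled in postorder.

The resulting tree is decreasing. In its postorder word, no new entry has a smaller entry to its right. The remaining entries form a direct sum of permutations in $\Av(B)$. Hence the word avoids $B\ominus1$. All choices can be recovered from the tree, because the new vertices of a block are its $r$ smallest. Thus $f_{M(n+1)}(B\ominus1)\geq T(m,r)^M/\binom nr$. Letting $M\to\infty$ gives $T(m,r)\leq(g')^{n+1}$.

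Together with \eqref{Eq:Upper}, this shows that $g'$ is the exponential growth rate of $\sum_rT(n-r,r)$. Uniformly in $r$, we have $T(n-r,r)=e^{o(n)}g^{n-r}\binom nr\binom{n+r}r$. Finally,
\[\sum_{n\geq0}t^n\sum_{r=0}^ng^{n-r}\binom nr\binom{n+r}r=\sum_{r\geq0}\binom{2r}r\frac{t^r}{(1-gt)^{2r+1}}=\frac1{\sqrt{(1-gt)^2-4t}},\]
and this series has radius of convergence $(1+\sqrt{1+g})^{-2}$.
\end{proof}

\begin{remark}
Starting from $\gr(21)=4$, Theorem~\ref{Thm:Growth} gives an elementary second proof that $a_k(n)^{1/n}\to\mu_k$. Zeilberger's formula gives $\gr(231)=27/4$, so $\gr(3421)=35/4+\sqrt{31}$. Defant's formula $\sum_nf_n(231,321)x^n=1/(1-xC(xC(x)))$ from \cite{Defant} gives $\gr(231,321)=16/3$, so $\gr(3421,4321)=(1+\sqrt{19/3})^2$. Each of these examples can be iterated.
\end{remark}

\section{Enumerating $s^{-1}(\Av(132,3412))$}\label{Sec:3412}

Defant \cite{DefantWilf} proved that $f_n(132,3412)=f_n(231,1423)=f_n(312,1342)$, and he asked in \cite{Defant} for the common generating function. Here it suffices to track the size of the pile from Section~\ref{Sec:Walks}.

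\begin{theorem}
Let $Z=t+t^2+3t^3+\cdots$ be the power series satisfying $Z-Z^2-Z^3=t$. Then
\[\sum_{n\geq1}|s^{-1}(\Av_n(132,3412))|\,t^n=\frac{Z(1-Z^2)}{1-Z-Z^2}=t+2t^2+6t^3+22t^4+87t^5+\cdots.\]
\end{theorem}

\begin{proof}
Let the coefficient of $x^h$ in $P_\pi(x)$ be the number of sequences of $h$ nonempty decreasing binary trees whose postorder words concatenate to $\pi$. Let $F=\sum_\pi t^{|\pi|}P_\pi(x)$, summed over nonempty $\pi\in\Av(132,3412)$. We seek $F_1=[x^1]F$.

Write $\pi=LnR$. If $L$ is empty, then $\pi$ avoids both patterns exactly when $R$ does. In this case $n$ is an isolated vertex, so $P_\pi=xP_R$. If $L$ is nonempty, then $\pi$ avoids both patterns exactly when $L$ does, $R$ lies entirely below $L$, and $R$ is decreasing. In this case the entries of $R$ are isolated vertices. The vertex $n$ can have any type, except that it cannot have two children if $L$ forms a single tree. Therefore
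\[F=tx(1+F)+\frac t{1-tx}\left(\frac{(1+x)^2}xF-F_1\right),\]
or equivalently,
\[\bigl(x(1-tx)^2-t(1+x)^2\bigr)\,\frac Fx=t\bigl(x(1-tx)-F_1\bigr).\]
Substitute $x=Z/(1-Z-Z^2)$. Then $tx=Z^2$ and the left side vanishes, so $F_1=x(1-Z^2)$.
\end{proof}

\section{Further Directions}

We have proved that $\sum_na_k(n)t^n$ is not D-finite only for $k=2$. We expect the same for every $k\geq3$. By Theorem~\ref{Thm:Main}, it would suffice to show that $\alpha_k$ is irrational, but we have no closed form for $\lambda_k$ when $k\geq3$. We have also not evaluated the constants $\kappa_k$. Theorem~\ref{Thm:321} may help in computing $\kappa_2$ and in deciding whether $A(t)$ satisfies an algebraic differential equation.

It would be interesting to refine Theorem~\ref{Thm:Growth} to an asymptotic formula for patterns that are not decreasing. The natural first case is $s^{-1}(\Av(3421))$.

\end{document}
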